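\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}

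\title{Albanese graphs, Frobenius lifts and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a regular matroid belongs to the class $\calM_\ell$ of Engel, de Gaay Fortman and Schreieder if and only if the hyperplane arrangement of its dual admits a lift of Frobenius modulo $\ell^2$. It follows that membership is decidable in polynomial time for each prime $\ell$. When $\ell$ is part of the input, we show that it is NP-hard. We then construct $2^{(1/27-o(1))\ell^3}$ non-graphic excluded minors for $\calM_\ell$, indexed by critical hypergraphs. Previously, no excluded minor had been identified for any $\ell\geq 5$, and all the known ones were graphic. We also show that $M(K_{3,2\ell-1})$ is an excluded minor for every $\ell$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

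The Albanese graph of a regular matroid turns questions about curves on abelian varieties into linear algebra over a finite field. Suppose that a regular matroid $M$ on a set $S$ is realised by a lattice $U\subset\ZZ^S$, and let $w_s$ be the image of the $s$-th basis vector in $W=\ZZ^S/U$. For a prime $\ell$, the graph $\Alb_\ell(M)$ has vertex set $W/\ell W$ and an edge
\[
w\longrightarrow w+w_s
\]
of colour $s$ for every vertex $w$ and every $s\in S$. A \emph{solution} is a family of $1$-chains $b_s$ over $\FF_\ell$, with $b_s$ of colour $s$, such that $\sum c_sb_s$ is closed for all $c\in U$. The matroid lies in the class $\calM_\ell$ if there is a solution in which the coefficients of each $b_s$ add up to $1$.

These classes were introduced by Engel, de Gaay Fortman and Schreieder in their disproof of the integral Hodge conjecture for abelian varieties. They show that, if $M\notin\calM_\ell$ and a very general member of a family of principally polarised abelian varieties associated with $M$ contains a curve of $m$ times the minimal class, then $\ell$ divides $m$ \cite[Theorem 8.10]{EGFS}. Each class $\calM_\ell$ is closed under minors, and $\calM_2$ consists of the cographic matroids, so its excluded minors are $M(K_5)$ and $M(K_{3,3})$ \cite[Theorem 7.1 and Proposition 7.2]{EGFS}. For odd $\ell$, they ask for a characterisation of $\calM_\ell$ by a finite list of excluded minors \cite[Problem 8.8]{EGFS}.

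Little has been known in the odd case. Computer calculations have produced six excluded minors for $\calM_3$, namely $M(K_{3,5})$ \cite[Proposition 8.11]{EGFS} and five further graphic matroids found by Smith \cite{Smith}. Extending \cite{EGFS2}, Engel and Schreieder proved that $M(K_{2\ell+1})$ and $M(K_{3,2\ell-1})$ lie outside $\calM_\ell$ \cite[Theorems 1.5 and 1.7]{ES}. Their method does not address minimality, for which one has to \emph{construct} solutions in a graph of exponential size.

In this paper we characterise $\calM_\ell$ for every prime, and use the characterisation to study its excluded minors. Our first result replaces the Albanese graph by a condition on polynomials of degree $\ell$.

\begin{maintheorem}[Theorem \ref{thm:criterion}]\label{main:criterion}
A regular matroid belongs to $\calM_\ell$ if and only if there is a homomorphism $\theta\colon W\to\Sym^\ell(W)/\ell^2$ such that $\theta(w)\equiv w^\ell \pmod \ell$ for all $w\in W$, and $w_s$ divides $\theta(w_s)$ for all $s\in S$.
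\end{maintheorem}

Geometrically, $\theta$ is a lift modulo $\ell^2$ of the Frobenius morphism of affine space that maps each hyperplane $w_s=0$ to itself. Lifts of Frobenius compatible with subschemes are studied, for instance, in \cite{AWZ}. The idea that such a lift produces multiplicative coordinates goes back to Dwork, and we use it in the language of Joyal's $\delta$-rings \cite{Joyal}.

Next, we apply the criterion to a family of matroids built from hypergraphs. Let $\calH$ be a set of triples in a finite set $V$, and let $\tau(\calH)$ be the least size of a subset of $V$ meeting every triple. We call $\calH$ \emph{thick} if every pair of vertices lies in at least two triples. By gluing one copy of $M^*(K_{3,3})$ along each triple and dualising, we obtain a regular matroid $M(\calH)$ with $6|\calH|$ elements.

\begin{maintheorem}[Theorem \ref{thm:hypergraph}]\label{main:hypergraph}
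Let $\ell$ be an odd prime and $\calH$ a thick hypergraph. Then $M(\calH)\in\calM_\ell$ if and only if $\tau(\calH)\leq\ell-2$.
\end{maintheorem}

Together with a small variant of the construction, the two theorems settle the complexity of recognising $\calM_\ell$. The \emph{radical distance} of $M$ is the product of the primes $\ell$ for which $M\notin\calM_\ell$ \cite[Definition 8.9]{EGFS}.

\begin{maincorollary}[Corollaries \ref{cor:polytime} and \ref{cor:hard}]
For fixed $\ell$, membership in $\calM_\ell$ can be decided in polynomial time. The problem is NP-hard when $\ell$ is part of the input, and so is computing the radical distance.
\end{maincorollary}

Our final result concerns Problem 8.8 itself. A hypergraph is \emph{critical} if removing any one triple decreases $\tau$.

\begin{maintheorem}[Theorems \ref{thm:excluded}, \ref{thm:count} and \ref{thm:bipartite}]\label{main:excluded}
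Let $\ell$ be an odd prime.
\begin{enumerate}
\item If $\calH$ is thick and critical with $\tau(\calH)=\ell-1$, then $M(\calH)$ is an excluded minor for $\calM_\ell$. It is not graphic when $\ell\geq5$.
\item At least $2^{(1/27-o(1))\ell^3}$ pairwise non-isomorphic excluded minors arise in this way.
\item The matroid $M(K_{3,2\ell-1})$ is an excluded minor for $\calM_\ell$.
\end{enumerate}
\end{maintheorem}

Thus the picture for $\ell=2$ does not persist: the list asked for in Problem 8.8 grows faster than exponentially, and for $\ell\geq 5$ it cannot be found among graphs. For $\ell=3$, the first part yields a new graphic excluded minor (Example \ref{ex:complete}). We also confirm that $M(K_{1,2,2,2})$, which was left as a candidate in \cite{Smith}, is an excluded minor for $\calM_3$ (Corollary \ref{cor:K1222}).

\subsection*{Open problems and future directions}

We do not obtain the complete list of excluded minors for any odd prime, so Problem 8.8 in its literal form remains open. Nor do we prove that the list is finite, although its graphic part is finite by \cite{RS}. For $\ell=3$, Theorem \ref{main:criterion} only involves cubic forms, and should allow a much wider search than was possible before. For large $\ell$, it would be interesting to know how many of the excluded minors are graphic.

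\section{Preliminaries}

We collect the notions that we need from matroid theory and from the theory of $\delta$-rings. More thorough accounts may be found in \cite{Oxley} and \cite[Section 2]{BS}. Excluded minors are always taken within the class of regular matroids.

\subsection{Unimodular systems}

A \emph{unimodular system}, or simply a \emph{system}, is a lattice $W$ with a generating family $(w_s)_{s\in S}$, every subfamily of which spans a saturated sublattice. Equivalently, the vectors contain a basis of $W$ and their coordinates in that basis form a totally unimodular matrix. We do not distinguish between $w_s$ and $-w_s$.

The vectors $w_s$ define a regular matroid, and we write $M(W)$ for its \emph{dual}. Every regular matroid arises in this way from the system $W=\ZZ^S/U$ of the introduction. For example, the edges of a graph $G$ form a system in $H^1(G,\ZZ)$ with $M(W)=M(G)$. The two single-element minors of $M(W)$ at $s$ are obtained by \emph{omitting} the vector $w_s$ and by \emph{dividing} by it, that is, passing to $W/\ZZ w_s$.

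\subsection{Solutions in the Albanese graph}

Write $[w]$ for the basis element of the group algebra $\FF_\ell[W/\ell W]$ corresponding to $w$. By recording the tail of each edge, we identify a $1$-chain of colour $s$ with an element $b_s$ of this algebra. Its boundary is then $b_s([w_s]-1)$. It follows that $M(W)\in\calM_\ell$ precisely when there is a homomorphism of additive groups $\beta\colon W\to\FF_\ell[W/\ell W]$ such that
\begin{equation}\label{eq:solution}
\beta(w_s)=b_s([w_s]-1)\quad\text{for all } s\in S,
\end{equation}
where each $b_s$ has augmentation $1$. The following result will be used without further comment.

\begin{theorem*}[{\cite[Proposition 7.2]{EGFS}}]
Every minor of a member of $\calM_\ell$ belongs to $\calM_\ell$.
\end{theorem*}

\subsection{Lifts of Frobenius and Witt coordinates}

Let $P=\Sym(W)$, a graded polynomial ring over $\ZZ$. A \emph{homogeneous lift} is a ring endomorphism $\varphi$ of $P$ such that $\varphi(W)\subset\Sym^\ell(W)$ and $\varphi(x)\equiv x^\ell\pmod\ell$ for all $x$. One example raises each element of a basis of $W$ to the $\ell$-th power. The operator $\delta(x)=(\varphi(x)-x^\ell)/\ell$ satisfies
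\[
\delta(x+y)=\delta x+\delta y-\sum_{0<i<\ell}\frac1\ell\binom{\ell}{i}x^iy^{\ell-i},
\qquad
\delta(xy)=x^\ell\delta y+y^\ell\delta x+\ell\,\delta x\,\delta y.
\]
Hence an ideal is stable under $\delta$ as soon as it contains the images of a set of generators. Moreover, if $\sum_{s\in C}\epsilon_sw_s=0$ is an integral relation, then the additivity of $\varphi$ gives
\begin{equation}\label{eq:relation}
\sum_{s\in C}\epsilon_s\,\delta(w_s)=\frac1\ell\Big(\big(\sum\epsilon_sw_s\big)^\ell-\sum\epsilon_sw_s^\ell\Big)\in(w_s:s\in C)^\ell .
\end{equation}

For $x\in P$, define $\xi_0(x)=x,\ \xi_1(x)=\delta x,\ \xi_2(x),\dots$ by the equations
\[
\varphi^n(x)=\sum_{i=0}^n\ell^i\,\xi_i(x)^{\ell^{n-i}}.
\]
By \cite{Joyal}, each $\xi_n(x)$ is an integer polynomial without constant term in $x,\delta x,\dots,\delta^nx$. If $x\in W$, then $\xi_n(x)$ is homogeneous of degree $\ell^n$. Finally, recall that the Artin--Hasse series
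\[
E(T)=\exp\Big(\sum_{j\geq0}T^{\ell^j}/\ell^j\Big)=1+T+\cdots
\]
has coefficients in $\ZZ_{(\ell)}$.

\section{Basic properties of Frobenius lifts}

Let $W$ be a unimodular system and $\ell$ any prime. The goal of this section is Theorem \ref{main:criterion}, which we prove through an intermediate condition that is insensitive to $\ell$-th powers.

\begin{definition}
A \emph{Frobenius lift} of the system $W$ is a homomorphism $\theta\colon W\to\Sym^\ell(W)/\ell^2$ such that $\theta(w)\equiv w^\ell\pmod\ell$ for all $w$, and $w_s$ divides $\theta(w_s)$ in $P/\ell^2$ for all $s$.
\end{definition}

Since $P/(w_s)$ is torsion free, Frobenius lifts are the reductions of those homogeneous lifts for which $\delta(w_s)\in(\ell,w_s)$ for all $s$. Let $J\subset P$ be the ideal generated by $\ell$ and all $w^\ell$ with $w\in W$. Then $B=P/J$ is a graded local $\FF_\ell$-algebra of dimension $|W/\ell W|$, whose maximal ideal we denote by $\fn$.

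\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The matroid $M(W)$ belongs to $\calM_\ell$.
\item There is a homogeneous lift with $\delta(w_s)\in(w_s)+J$ for all $s$.
\item The system $W$ has a Frobenius lift.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by Lemmas \ref{lem:fromSolution} and \ref{lem:toSolution} below. Clearly (3) implies (2), and the converse is Lemma \ref{lem:exact}.
\end{proof}

We start by using a homogeneous lift to identify the group algebra with $B$.

\begin{lemma}\label{lem:character}
Let $\varphi$ be a homogeneous lift and put $\chi(w)=\prod_{n\geq0}E(\xi_n(w))\in B$ for $w\in W$. Then $[w]\mapsto\chi(w)$ is an isomorphism $\FF_\ell[W/\ell W]\to B$, and
\[
\chi(w)-1\equiv w \pmod{\fn^2},\qquad \chi(w)-1\equiv\delta w\pmod{(w)+\fn^{\ell+1}}.
\]
\end{lemma}

\begin{proof}
The congruences follow from the degrees of the $\xi_n(w)$. As power series with rational coefficients, we have
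\[
\prod_{n}E(\xi_n(w))=\exp\Big(\sum_n\varphi^n(w)/\ell^n\Big),
\]
so $\chi(w+w')=\chi(w)\chi(w')$. Every element of $\fn$ has vanishing $\ell$-th power, so $\chi(w)^\ell=1$ and we obtain a homomorphism of algebras. It is surjective by the first congruence, and the two algebras have the same dimension.
\end{proof}

\begin{lemma}\label{lem:fromSolution}
Condition (1) implies condition (2).
\end{lemma}

\begin{proof}
Choose any homogeneous lift $\varphi$, and use Lemma \ref{lem:character} to regard the map $\beta$ of \eqref{eq:solution} as taking values in $B$. As $b_s\equiv1\pmod\fn$, we have
\[
\beta(w_s)\equiv\delta(w_s)\pmod{(w_s)+\fn^{\ell+1}}.
\]
Lift the degree $\ell$ component of $\beta$ to a homomorphism $\gamma\colon W\to\Sym^\ell(W)$. The homogeneous lift that equals $\varphi-\ell\gamma$ on $W$ has $\delta$-operator $\delta-\gamma$ on $W$, so it satisfies (2).
\end{proof}

The converse says that there is no obstruction in degrees above $\ell$.

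\begin{lemma}\label{lem:toSolution}
Condition (2) implies condition (1).
\end{lemma}

\begin{proof}
Let $\varphi$ be as in (2) and fix $s$. Let $I$ be the ideal generated by $w_s$ and by all $\ell w$ and $w^\ell$ with $w\in W$. It consists of the elements of $(w_s)+J$ without constant term, so $\delta(w_s)\in I$. The elements
\[
\delta(\ell w)=(1-\ell^{\ell-1})w^\ell+\ell\,\delta w
\qquad\text{and}\qquad
\delta(w^\ell)=\frac{(w^\ell+\ell\,\delta w)^\ell-w^{\ell^2}}{\ell}
\]
lie in $I$ as well, the latter because it is divisible by $\ell$. Therefore $I$ is stable under $\delta$ and contains every $\xi_n(w_s)$.

It follows that $\chi(w_s)-1=u_sw_s$ for some $u_s\in B$. Comparing linear terms, we may take $u_s\equiv1\pmod\fn$. The natural map $W\to B$ now satisfies \eqref{eq:solution} with $b_s=u_s^{-1}$.
\end{proof}

It remains to remove the $\ell$-th powers. The argument is an infinitesimal version of the proof that binary matroids are uniquely representable \cite{BL}.

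\begin{lemma}\label{lem:exact}
Condition (2) implies condition (3).
\end{lemma}

\begin{proof}
By (2), there are $L_s\in W/\ell W$ with $\delta(w_s)\equiv L_s^\ell\pmod{(\ell,w_s)}$. It suffices to find an endomorphism $L$ of $W/\ell W$ such that $L_s-L(w_s)\in\FF_\ell w_s$ for all $s$, because $\theta(w)=\varphi(w)-\ell L(w)^\ell$ is then a Frobenius lift. Ideals generated by linear forms over $\FF_\ell$ are prime, so \eqref{eq:relation} shows that
\begin{equation}\label{eq:deformation}
\sum_{s\in C}\epsilon_sL_s\in\operatorname{span}(w_s:s\in C)\quad\text{whenever}\quad\sum_{s\in C}\epsilon_sw_s=0.
\end{equation}

Choose a basis $\calB\subset S$ and write $w_s=\sum_{b\in\calB}a_{sb}w_b$. Subtracting the values of an endomorphism from the $L_s$ preserves \eqref{eq:deformation}, so we may assume that $L_b=0$ for $b\in\calB$. For $s\notin\calB$, we then have $L_s=\sum_bc_{sb}a_{sb}w_b$ with $c_{sb}\in\FF_\ell$. Regard $c$ as a function on the edges of the bipartite graph that joins $s\notin\calB$ to $b\in\calB$ when $a_{sb}\neq0$.

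Consider a chordless cycle of this graph. The square submatrix of $(a_{sb})$ on its vertices has two non-zero entries in each row and column, and its determinant is $0$ or $\pm2$. By unimodularity it is $0$. Hence there are signs $\epsilon_s$ and $\nu_b$ on the vertices of the cycle such that the products $\epsilon_sa_{sb}\nu_b$ alternate along it. Extend $\nu$ by zero to a linear function on $W$. It vanishes on the $w_s$ with $s\notin\calB$ on the cycle, and on the basis vectors off the cycle. As $\sum\epsilon_sw_s$ is a combination of the latter, \eqref{eq:deformation} gives
\[
0=\sum_s\epsilon_s\,\nu(L_s)=\sum_{s,b}\epsilon_sa_{sb}\nu_b\,c_{sb}.
\]
So the alternating sum of $c$ vanishes along every chordless cycle, and therefore along every cycle. Consequently $c_{sb}=c_s+c_b$ for suitable scalars $c_s$ and $c_b$, and $L(w_b)=c_bw_b$ defines the required endomorphism.
\end{proof}

\begin{corollary}\label{cor:polytime}
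For fixed $\ell$, one can decide in polynomial time whether the matroid of a totally unimodular matrix belongs to $\calM_\ell$.
\end{corollary}

\begin{proof}
Fix one homogeneous lift. A Frobenius lift exists exactly when some linear map $\gamma\colon W\to\Sym^\ell(W/\ell W)$ satisfies $\gamma(w_s)\equiv\delta(w_s)\pmod{w_s}$ for all $s$. If $W$ has rank $c$, this is a linear system over $\FF_\ell$ with $c\binom{c+\ell-1}{\ell}$ unknowns and at most $|S|\binom{c+\ell-1}{\ell}$ equations.
\end{proof}

\begin{example}
For $K_{3,9}$ and $\ell=5$, the system above has $248064$ unknowns. The Albanese graph has $27\cdot5^{16}$ edges, which is more than $4\cdot10^{12}$.
\end{example}

\section{Regular matroids from hypergraphs}

From now on $\ell$ is odd. In this section we construct a family of systems for which the existence of a Frobenius lift is governed by the second derivative of a single polynomial in one variable.

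\subsection{The construction}\label{sec:construction}

Let $V$ be a set of $n\geq3$ vertices. Choose $o\in V$, let $Q_V$ be the lattice with basis $x_v$ for $v\neq o$, and put $x_o=0$. The differences $x_u-x_v$ with $u\neq v$ are called \emph{roots}. They form a unimodular system whose vectors represent $M(K_n)$.

Let $m$ assign a non-negative integer to every triple in $V$. For each triple $t=\{u,v,v'\}$ with $m(t)\geq1$, adjoin to $Q_V$ generators $a_i,b_i$ for $1\leq i\leq m(t)$, subject to the relations
\begin{equation}\label{eq:sheets}
\sum_ia_i=x_v-x_u,\qquad\sum_ib_i=x_{v'}-x_u.
\end{equation}
We call the three vectors $a_i,\,b_i,\,a_i-b_i$ a \emph{sheet} over $t$. Reordering the vertices of $t$ only permutes the vectors of each sheet and changes their signs. The \emph{full system} of $m$ consists of all the roots and all the sheets.

The next lemma is an instance of the well-known fact that gluing regular matroids along a triangle preserves regularity \cite{Seymour}. We include a proof for the lattices at hand.

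\begin{lemma}
The full system is unimodular.
\end{lemma}

\begin{proof}
The sheets over $t$, together with the three roots of $t$, form the system $H^1(K_{3,m(t)+1},\ZZ)$. So it is enough to consider two unimodular systems $W_1,W_2$ glued along a rank two lattice $D$ spanned by common vectors $\alpha,\alpha',\alpha-\alpha'$.

Let $X_i\subset W_i$ be spanned by some of the vectors and put $K_i=D\cap X_i$. The quotient $W_i/X_i$ is again a unimodular system, so $D/K_i$ is a direct summand of it. If $D/K_i$ has rank one, then the images of the three common vectors lie in $\{0,\pm1\}$, and one of them must vanish. In every case, $K_i$ is spanned by some of the common vectors. The quotient of $W_1\oplus_DW_2$ by $X_1+X_2$ is the direct sum of a free group and $D/(K_1+K_2)$, so it is torsion free.
\end{proof}

\begin{definition}
Let $\calH$ be a \emph{hypergraph}, by which we mean a set of triples in $V$. Take $m=2$ on $\calH$ and $m=0$ elsewhere, and let $M^+(\calH)$ be the matroid $M(W)$ of the full system. If $\calH$ is thick, the sheets alone generate the lattice, and we let $M(\calH)$ be the matroid $M(W)$ of the system formed by the sheets.
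\end{definition}

\begin{theorem}\label{thm:hypergraph}
The matroid $M^+(\calH)$ belongs to $\calM_\ell$ if and only if $\tau(\calH)\leq\ell-2$. When $\calH$ is thick, the same holds for $M(\calH)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:criterion} with Propositions \ref{prop:existence} and \ref{prop:obstruction} below.
\end{proof}

\subsection{Constructing a lift}

Consider the sheets over a single triple, and let $R=P\otimes\ZZ_{(\ell)}$. We view $p_i=(a_i,b_i)$ as an element of the product ring $R\times R$. Let $\Lambda_i$ be the $R$-module of pairs $(g,g')$ such that
\[
a_i\mid g,\qquad b_i\mid g',\qquad a_i-b_i\mid g-g'.
\]
It contains all positive powers of $p_i$. Put $\Lambda=\sum_i\Lambda_i$.

\begin{lemma}\label{lem:squares}
Every monomial in $p_1,p_2,\dots$ that is not square-free belongs to $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that the monomial is divisible by $p_i^2$. Let $\mathfrak a$ be the ideal of $R$ generated by $a_i(a_i-b_i)$ and the elements $\Delta_j=a_ib_j-a_jb_i$. We have $(a_i(a_i-b_i),0)\in\Lambda_i$ and $(\Delta_j,0)=b_jp_i-b_ip_j\in\Lambda$. So the module $K=Rp_i^2+(\mathfrak a\times0)$ is contained in $\Lambda$. For every $j$,
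\[
p_jp_i^2-b_jp_i^2=\big(a_i^2(a_j-b_j),\,0\big)\qquad\text{and}\qquad a_i(a_j-b_j)=a_j(a_i-b_i)-\Delta_j .
\]
Hence $p_jK\subset K$, and $K$ contains the monomial.
\end{proof}

\begin{proposition}\label{prop:existence}
Let $z_1,\dots,z_{\ell-2}$ be a sequence of vertices, with repetitions allowed. Suppose that every triple $t$ has a vertex occurring at least $m(t)-1$ times in the sequence. Then the full system of $m$ has a Frobenius lift.
\end{proposition}

\begin{proof}
Define $f\in R[T]$ by $f(0)=f'(0)=0$ and
\[
f''(T)=\ell(\ell-1)\prod_{i=1}^{\ell-2}(T-x_{z_i}).
\]
Then $f$ is monic and homogeneous of total degree $\ell$. Integrating the lower terms only requires division by integers smaller than $\ell$, so $f\equiv T^\ell\pmod\ell$. Put $\theta(x_v)=f(x_v)$. This defines $\theta$ on $Q_V$, and every root divides its image.

We now extend $\theta$ to the sheets over $t=\{u,v,v'\}$, where $u$ occurs at least $m(t)-1$ times in the sequence. Write
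\[
f(T)-f(x_u)=\sum_{j=1}^{\ell}c_j(T-x_u)^j.
\]
Here $c_\ell=1$, the other coefficients are divisible by $\ell$, and $c_j=0$ for $2\leq j\leq m(t)$. Put $\sigma=\sum_ip_i$. By \eqref{eq:sheets}, we need the pairs $(\theta(a_i),\theta(b_i))$ to add up to $\sum_jc_j\sigma^j$.

A monomial in the $p_i$ of degree greater than $m(t)$ cannot be square-free, and $m(t)<\ell$. So Lemma \ref{lem:squares} gives $\sigma^\ell-\sum p_i^\ell\in\ell\Lambda$, as well as $\sigma^j\in\Lambda$ for $j>m(t)$. Since also $\sigma\in\Lambda$, there are $\lambda_i\in\Lambda_i$, homogeneous of degree $\ell$, with
\[
\sum_jc_j\sigma^j=\sum_i(p_i^\ell+\ell\lambda_i).
\]
Set $(\theta(a_i),\theta(b_i))=p_i^\ell+\ell\lambda_i$. Doing so for every triple and reducing modulo $\ell^2$, we obtain a Frobenius lift.
\end{proof}

\subsection{The obstruction}

For the converse, we show that two sheets over a triple force the second derivative to vanish there. This rests on the following rigidity property of $K_{3,3}$. Given a Frobenius lift, we write $\theta(w)=w^\ell+\ell\,\delta(w)$ with $\delta(w)\in P/\ell$.

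\begin{lemma}\label{lem:rigid}
Suppose that a system with a Frobenius lift contains the entries of a $3\times3$ matrix $(w_{ij})$ whose rows and columns add up to zero, and that the entries span a lattice of rank four. Let $\fq\subset P/\ell$ be the ideal that they generate, and write $\delta(w_{ij})=w_{ij}q_{ij}$. Then $q_{i1}\equiv q_{i2}\equiv q_{i3}\pmod{\fq^2}$ for each $i$.
\end{lemma}

\begin{proof}
Write $P/\ell=R_0[w_{11},w_{12},w_{21},w_{22}]$ for a polynomial ring $R_0$, and grade it by the degree in the four displayed variables. Since $\ell\geq3$, equation \eqref{eq:relation} shows that every row and column of the matrix $(w_{ij}q_{ij})$ has its sum in $\fq^3$. Taking terms of degree one, we see that the degree zero parts of the $q_{ij}$ are constant along rows.

Let $l_{ij}$ be the degree one part of $q_{ij}$, with indices taken modulo $3$. Taking terms of degree two, we get
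\[
w_{i1}(l_{i1}-l_{i3})+w_{i2}(l_{i2}-l_{i3})=0.
\]
So there is $r_i\in R_0$ with $l_{ij}-l_{i,j+1}=r_iw_{i,j+2}$ for all $j$. In the same way, $l_{ij}-l_{i+1,j}$ is a multiple of $w_{i+2,j}$. Modulo the entries of row $i+2$, we therefore have
\[
r_iw_{i3}=l_{i1}-l_{i2}\equiv l_{i+1,1}-l_{i+1,2}=r_{i+1}w_{i+1,3}\equiv-r_{i+1}w_{i3}.
\]
Thus $r_1=-r_2=r_3=-r_1$. As $\ell$ is odd, all the $r_i$ vanish.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that the full system of $\calH$ has a Frobenius lift, or that $\calH$ is thick and the system of its sheets has one. Then $\tau(\calH)\leq\ell-2$.
\end{proposition}

\begin{proof}
Number the two sheets over each triple. Fix $t\in\calH$, and let $W_t$ be the quotient of $W$ by the second sheets over all the other triples. Each vector that we divide by divides its own image, so the lift descends to a map $\theta$ on $W_t$. In $W_t$, the first sheet over a triple $t'\neq t$ becomes the three roots of $t'$. Under either hypothesis, then, $\theta$ is a Frobenius lift of the system consisting of \emph{all} the roots and the two sheets over $t$.

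In particular, $x_u-x_v$ divides $\delta(x_u)-\delta(x_v)$ for all $u,v$. By Newton interpolation, there is a unique polynomial $h_t(T)$ of degree less than $n$, with coefficients in $\Sym(W_t)/\ell$, such that
\[
h_t(x_v)=\delta(x_v)\quad\text{for all } v\in V.
\]
Indeed, once some vertices $u$ have been interpolated, the error at the next vertex $v$ is divisible by each of the distinct primes $x_v-x_u$, and hence by their product. The polynomial $h_t$ is homogeneous of total degree $\ell$. Dividing by the second sheet over $t$ as well, we get a polynomial $h$ with coefficients in $\Sym(Q_V)/\ell$. By uniqueness, $h$ does not depend on $t$. Put
\[
F=T^{\ell-2}-h''(T).
\]
Since $(T^\ell)''=0$ in characteristic $\ell$, the polynomial $F$ is monic in $T$ and homogeneous of degree $\ell-2$.

We claim that, if $t=\{u,v,v'\}$, then
\begin{equation}\label{eq:ideal}
F\in(T-x_u,\ T-x_v,\ T-x_{v'}).
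\end{equation}
The polynomial $f=T^\ell+\ell h_t$, taken modulo $\ell^2$, satisfies $\theta(x_y)=f(x_y)$ for all $y\in V$. Expand it as
\[
f(T)-f(x_u)=(T-x_u)^\ell+\ell\sum_{j=1}^\ell c_j(T-x_u)^j,
\]
with $c_j\in\Sym(W_t)/\ell$. Then $2c_2=h_t''(x_u)-x_u^{\ell-2}$. For $\alpha=x_v-x_u$ and $\alpha'=x_{v'}-x_u$, we have $\delta(\alpha)=\sum c_j\alpha^j$ and $\delta(\alpha')=\sum c_j\alpha'^j$. After a change of signs, the two sheets and the three roots of $t$ form the rows of a matrix as in Lemma \ref{lem:rigid}, and signs do not affect the quotients $\delta(w)/w$. Hence
\[
c_2(\alpha-\alpha')\equiv\frac{\delta(\alpha)}{\alpha}-\frac{\delta(\alpha')}{\alpha'}\equiv0\pmod{\fq^2},
\]
so $c_2\in\fq$. Dividing by the second sheet turns $\fq$ into $(\alpha,\alpha')$ and $2c_2$ into $-F(x_u)$. This proves \eqref{eq:ideal}.

Finally, the $n$ linear forms $T-x_v$ freely generate the polynomial ring containing $F$. Pick a monomial in these variables that occurs in $F$. By \eqref{eq:ideal}, it involves a vertex of every triple of $\calH$. Its degree is $\ell-2$, so $\tau(\calH)\leq\ell-2$.
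\end{proof}

\begin{corollary}\label{cor:hard}
Given a totally unimodular matrix and a prime $\ell$, it is NP-hard to decide whether the matroid belongs to $\calM_\ell$. Computing the radical distance is NP-hard as well.
\end{corollary}

\begin{proof}
Deciding whether $\tau(\calH)\leq k$, for $1\leq k\leq n$, is NP-hard: it contains the vertex cover problem \cite{Karp}, as one sees by adding a new vertex to each edge of a graph. Choose a prime $\ell$ with $k+2\leq\ell\leq2k+4$, and let $\calH'$ be the union of $\calH$ with $\ell-2-k$ disjoint triples on new vertices. A totally unimodular matrix for $M^+(\calH')$ can be written down in polynomial time. By Theorem \ref{thm:hypergraph}, this matroid lies in $\calM_\ell$ exactly when $\tau(\calH)\leq k$.
\end{proof}

\section{The excluded minors}

In this last section we prove Theorem \ref{main:excluded}. Minimality will always come from the following observation, which says that damaging one of two sheets turns both of them into roots.

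\begin{lemma}\label{lem:damage}
Let $(a,b,a-b)$ and $(a',b',a'-b')$ be the sheets over a triple $t$ with $m(t)=2$. After omitting or dividing by $a'-b'$, the lattice spanned by $Q_V$ and these sheets is $Q_{V'}$ for some $V'\supset V$, and the other five vectors are roots. Moreover, $a,b,a-b$ are the roots of a triple $t'\neq t$ that meets $t$.
\end{lemma}

\begin{proof}
Let $t=\{u,v,v'\}$ as in \eqref{eq:sheets}. If the vector is omitted, add two vertices $y,y'$ with $x_y=x_u+a$ and $x_{y'}=x_u+b$. Then $a'=x_v-x_y$ and $b'=x_{v'}-x_{y'}$, and $t'=\{u,y,y'\}$. If we divide by the vector, then $a'=b'$, and we add one vertex $y$ with $x_y=x_u+a'$. Then $a=x_v-x_y$ and $b=x_{v'}-x_y$, and $t'=\{y,v,v'\}$.
\end{proof}

\subsection{Critical hypergraphs}

\begin{theorem}\label{thm:excluded}
Let $\calH$ be a thick critical hypergraph with $\tau(\calH)=\ell-1$. Then $M(\calH)$ is an excluded minor for $\calM_\ell$. If $\ell\geq5$, it is not graphic.
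\end{theorem}

\begin{proof}
By Theorem \ref{thm:hypergraph}, we have $M(\calH)\notin\calM_\ell$. Omit or divide by a vector lying over some $t\in\calH$. After reordering the vertices of $t$ and its sheets, we are in the situation of Lemma \ref{lem:damage}. The resulting system is therefore contained in the full system of $\calH\setminus\{t\}$ on the vertex set $V'$, up to repeating vectors, which does not affect Frobenius lifts. Since $\tau(\calH\setminus\{t\})\leq\ell-2$, it has a Frobenius lift by Proposition \ref{prop:existence}. So every proper minor of $M(\calH)$ belongs to $\calM_\ell$.

Dividing by one sheet over each triple leaves all the roots, so the dual of $M(\calH)$ has $M(K_n)$ as a minor. Any $n-2$ vertices meet every triple, so $n\geq\ell+1$. For $\ell\geq5$ the graph $K_n$ is not planar, and hence $M(\calH)$ is not graphic.
\end{proof}

\begin{example}\label{ex:complete}
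The hypergraph of all triples on $\ell+1$ vertices is thick and critical with $\tau=\ell-1$. It gives an excluded minor with $\ell^3-\ell$ elements for every odd prime. For $\ell=3$, this is the graphic matroid of the following bipartite graph. One side consists of the six edges of a tetrahedron, the other consists of two copies of each face, and each face is joined to its three edges. The matroid has rank $13$, so it is none of the excluded minors in \cite{EGFS,Smith}, whose ranks are at most $10$.
\end{example}

\subsection{Counting the number of distinct excluded minors}

We first check that different hypergraphs give different matroids.

\begin{lemma}\label{lem:recover}
A thick hypergraph $\calH$ is determined up to isomorphism by $M(\calH)$.
\end{lemma}

\begin{proof}
We work with the matroid of the vectors. The quotient $W/Q_V$ is a direct sum of rank two lattices, one for each $t\in\calH$, and a vector over $t$ maps to a non-zero element of the corresponding summand. So a circuit cannot contain exactly one vector over $t$, and a circuit of size three lies over a single triple. The two sheets over a triple span a lattice of rank four. It follows that the sheets are precisely the circuits of size three.

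If we omit both sheets over one triple, the remaining vectors do not span $W$. If we omit sheets over distinct triples $t$ and $t'$, they do. Indeed, by thickness the other triples provide every root except possibly that of the pair $t\cap t'$, so they provide $Q_V$, and each omitted sheet is then recovered from its partner. Thus the matroid determines which sheets lie over the same triple.

Now contract one sheet over each triple. Whichever choice we make, the result is $M(K_n)$ with parallel elements, in which the remaining sheets are the triangles $t\in\calH$. Thickness forces $n\geq4$, and then every isomorphism of such matroids is induced by a bijection of the vertices, by Whitney's theorem \cite[Section 5.3]{Oxley}.
\end{proof}

The count below adapts a standard construction of maximal triangle-free graphs, see \cite{BP}.

\begin{theorem}\label{thm:count}
Suppose that $\ell+2=2a+b$ with $a\geq2$ and $b\geq5$. Then $\calM_\ell$ has at least
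\[
\frac{2^{\,ab(b-5)/2}}{(\ell+2)!}
\]
pairwise non-isomorphic non-graphic excluded minors. In particular, it has at least $2^{(1/27-o(1))\ell^3}$ of them as $\ell\to\infty$.
\end{theorem}

\begin{proof}
Let $V=X\sqcup Y$, where $X=\{u_1,u_1',\dots,u_a,u_a'\}$ and $Y=\ZZ/b$. For each $i$ and each pair $\{y,y'\}\subset Y$, \emph{select} one of the triples $\{u_i,y,y'\}$ and $\{u_i',y,y'\}$. We require the first to be selected when $y-y'=\pm1$, and the second when $y-y'=\pm2$. This leaves $2^{ab(b-5)/2}$ selections. For each of them, let $\calG$ consist of
\begin{itemize}
\item[i)] the selected triples;
\item[ii)] all triples contained in $X$ or in $Y$;
\item[iii)] the triples $\{v,v',y\}$, where $y\in Y\setminus\{0\}$ and $\{v,v'\}\subset X$ is not one of the pairs $\{u_i,u_i'\}$.
\end{itemize}

Every set of four vertices contains a triple of $\calG$. If three of the vertices are on the same side, this follows from ii), and otherwise it follows from i) or iii). Let $\calH\subset\calG$ be minimal with this property. Some triple does not belong to $\calH$, so $\tau(\calH)=|V|-3=\ell-1$. By minimality, $\calH$ is critical.

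A selected triple is the only member of $\calG$ inside the corresponding set $\{u_i,u_i',y,y'\}$. A triple $t\subset X$ is the only member of $\calG$ inside $t\cup\{0\}$. So all of these triples belong to $\calH$. They cover each pair in $X$ at least $2a-2$ times and each pair in $Y$ at least $a$ times. They also cover each mixed pair at least twice, by our requirement on the selection. Hence $\calH$ is thick.

The hypergraph $\calH$ determines the selection, and each isomorphism class contains at most $(\ell+2)!$ hypergraphs on $V$. The bound now follows from Theorem \ref{thm:excluded} and Lemma \ref{lem:recover}. For the last statement, take $a=\lfloor\ell/6\rfloor$.
\end{proof}

\subsection{Graphic excluded minors}

We end with two graphs that were known to lie outside the relevant class, but whose minimality was not established.

\begin{theorem}\label{thm:bipartite}
The matroid $M(K_{3,2\ell-1})$ is an excluded minor for $\calM_\ell$.
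\end{theorem}

\begin{proof}
By \cite[Theorem 1.7]{ES}, we have $M(K_{3,2\ell-1})\notin\calM_\ell$. The lattice $H^1(K_{3,2\ell-1},\ZZ)$ is generated by the entries of pairs $p_i=(a_i,b_i)$, for $1\leq i\leq2\ell-1$, subject to $\sum p_i=0$. The vectors of the system are $a_i$, $b_i$ and $a_i-b_i$. Let $V=t=\{u,v,v'\}$ and put
\[
(x_v-x_u,\ x_{v'}-x_u)=-\sum_{i=1}^{\ell-1}p_i,\qquad (a,b)=\sum_{i=\ell}^{2\ell-2}p_i,\qquad (a',b')=p_{2\ell-1}.
\]
Then $(a,b)$ and $(a',b')$ satisfy \eqref{eq:sheets}. The graph is edge-transitive, so we only need to omit or divide by $a'-b'$. By Lemma \ref{lem:damage}, the resulting system is contained, up to repeating vectors, in the full system on $V'$ with $m(t)=m(t')=\ell-1$ and $m=0$ elsewhere. Here the sheets over $t$ are given by $-p_1,\dots,-p_{\ell-1}$, and those over $t'$ by $p_\ell,\dots,p_{2\ell-2}$. Apply Proposition \ref{prop:existence}, taking all the $z_i$ equal to a common vertex of $t$ and $t'$, and then Theorem \ref{thm:criterion}.
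\end{proof}

The next proposition uses the familiar representation of the dual matroid of a projective-planar graph by a signed graph, see \cite{Slilaty}. It is a combinatorial counterpart of the fact that twice the minimal class of a Prym variety is algebraic.

\begin{proposition}\label{prop:projective}
If $G$ embeds in the real projective plane, then $M(G)\in\calM_\ell$ for every odd prime $\ell$.
\end{proposition}

\begin{proof}
By enlarging $G$, we may assume that the embedding is cellular. The projective plane has no reduced cohomology over $\ZZ_{(\ell)}$. So the coboundary map identifies $H^1(G,\ZZ_{(\ell)})$ with the free module on symbols $x_F$, one for each face $F$. An edge between faces $F$ and $F'$, possibly equal, becomes $\pm x_F\pm x_{F'}$. Since $\ell$ is odd, this divides $\pm x_F^\ell\pm x_{F'}^\ell$ with the same signs. Hence $\theta(x_F)=x_F^\ell$ is a Frobenius lift.
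\end{proof}

\begin{corollary}\label{cor:K1222}
The matroid $M(K_{1,2,2,2})$ is an excluded minor for $\calM_3$.
\end{corollary}

\begin{proof}
Smith gives a computer certificate that $M(K_{1,2,2,2})\notin\calM_3$ \cite[Section 2]{Smith}. The graph $K_{1,2,2,2}$ is one of the minor-minimal graphs that do not embed in the projective plane \cite{GHW,Archdeacon}, so Proposition \ref{prop:projective} applies to all of its proper minors.
\end{proof}

\end{document}
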